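\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\op}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ltop}{\lambda_{\rm top}}
\newcommand{\lsum}{\lambda_{\rm sum}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Chaos in stochastic nutrient-plankton models}
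\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study communities formed by one nutrient and any number of phytoplankton and zooplankton species, with nutrient recycling and environmental white noise. Persistence theory describes the long-term law of such a community, but not whether two copies exposed to the same environment stay close. We prove that enrichment makes coexistence chaotic. Whatever the rates and noise intensities, if every phytoplankton species is grazed, the top Lyapunov exponent is at least $c\ln\Lambda$ once the nutrient input $\Lambda$ is large. This covers the classical three-dimensional model, whose noise-free coexistence equilibrium is always stable. We also prove that Volterra's globally stable food webs, of any size and with any feeding graph, are chaotic under weak noise when predation is strong. For almost all nondegenerate webs we obtain a polynomial lower bound on the exponent.
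\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

Plankton populations are known for sudden blooms and crashes that are hard to forecast. One explanation is that their dynamics is chaotic. Chaos appears in simulations of competing phytoplankton \cite{HW99}, and a positive Lyapunov exponent has been measured in a laboratory community followed for several years \cite{Ben08}. A survey of field data finds chaos to be especially common among plankton \cite{RJM22}.

The basic model follows a nutrient, the phytoplankton that take it up and the zooplankton that graze on them, with dead plankton partly recycled \cite{R93}. Hening, Hieu, Nguyen and Nguyen \cite{HHNN23} added environmental noise to this model and showed that the signs of two invasion rates determine which species survive. When both are positive, the law of the system converges to a stationary distribution. Their work belongs to the theory of stochastic persistence \cite{HN18,B18}. That theory now also classifies generic three-species systems \cite{HNS22} and Lotka--Volterra systems of any size with Volterra--Lyapunov stable interactions \cite{RO26}.

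Convergence in law is compatible with two opposite situations. A small error in the initial densities may be forgotten, so that the environment determines the trajectory. Or it may grow exponentially, so that even exact knowledge of the environment does not allow a long forecast. The sign of the top Lyapunov exponent distinguishes them, and as usual we call the system \emph{chaotic} if this exponent is positive. Whether noise can make a stable community chaotic has been debated in ecology on the basis of data and simulations \cite{D03,ET05}. We know of no proof of chaos for a white-noise model of a food web.

Such proofs are rare for stochastic differential equations in general. In the plane, noise-induced chaos has been established for perturbed Hamiltonian systems \cite{BG02} and for limit cycles with strong shear \cite{CE23}. In high dimension, Bedrossian, Blumenthal and Punshon-Smith \cite{BBP22,BP24} proved it for weakly damped quadratic systems of fluid mechanics. Their method needs a bracket condition and an exact scaling symmetry. For damping and noise variance of order $\eps$ it shows that the exponent is much larger than $\eps$, with no rate.

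This paper makes two contributions. First, we prove that enrichment causes chaos in nutrient-plankton models with any number of species, with no tuning of the other parameters. This is a stochastic counterpart of the paradox of enrichment \cite{Ros71}, and it needs no saturation of the grazing rate. Second, we prove that strong predation and weak noise cause chaos in every food web of Volterra type. Both results start from the Fisher information identity of \cite{BBP22}, but bound the information from below by different arguments.

Section \ref{s:ma} contains the models and results, and Section \ref{s:sketch} outlines the proofs. The information inequality is proved in Section \ref{s:info}. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s:npz}, \ref{s:web} and \ref{s:rate}.

\subsection{Mathematical setup and results}\label{s:ma}

Let $X$ be the nutrient concentration, $Y_1,\dots,Y_k$ the phytoplankton densities and $Z_1,\dots,Z_l$ the zooplankton densities, where $k,l\ge1$. We consider
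\begin{equation}\label{main}
\begin{aligned}
dX&=\Big[\Lambda-\alpha X-X\sum_ia_iY_i+\sum_ir_iY_i+\sum_jr_j'Z_j\Big]dt+\sigma X\,dW,\\
dY_i&=Y_i\Big[a_iX-\sum_jb_{ij}Z_j-d_i\Big]dt+\sigma_iY_i\,dW_i,\\
dZ_j&=Z_j\Big[\sum_ib_{ij}Y_i-d_j'\Big]dt+\sigma_j'Z_j\,dW_j',
\end{aligned}
\end{equation}
where $W,W_i,W_j'$ are independent standard Brownian motions. Here $\Lambda$ is the nutrient input and $\alpha$ its washout rate. The $a_i$ are uptake rates, the $b_{ij}$ grazing rates, the $d_i,d_j'$ loss rates and the $r_i,r_j'$ recycling rates. For $k=l=1$ this is the model of \cite{HHNN23} with mass-action responses.

\begin{asp}\label{asp1} The parameters of \eqref{main} satisfy the following.
\begin{enumerate}
\item $\alpha,a_i,\sigma,\sigma_i,\sigma_j'$ are positive.
\item $0\le r_i<d_i$ and $0<r_j'<d_j'$.
\item $b_{ij}\ge0$, and for every $i$ there is a $j$ with $b_{ij}>0$.
\end{enumerate}
\end{asp}

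\begin{rem}
Part (2) says that only a fraction of the lost biomass is recycled, and part (3) that no phytoplankton species is free of grazers. There is no intraspecific competition, so the dissipativity condition of \cite{HN18} fails.
\end{rem}

The total mass has affine drift, so solutions are global, and positive solutions stay positive. We say that the species \emph{coexist} if there is an invariant probability measure $\mu$ on the open orthant. By ellipticity it is then unique and ergodic. In both models of this paper, the vector $\xi\in\R^n$ of logarithms of the densities solves an equation
\begin{equation}\label{gen}
d\xi=F(\xi)\,dt+dE,
\end{equation}
where $F$ is smooth and $E$ is a Brownian motion with positive definite covariance $\Sigma$. We write $\op$ for the generator, and we will check that
\begin{equation}\label{int}
\int\big(|F|+\|DF\|\big)\,d\mu<\infty .
\end{equation}
The derivative $M(t)$ of $\xi(t)$ with respect to $\xi(0)$ solves $\dot M=DF(\xi)M$, $M(0)=\mathrm{Id}$. By the Furstenberg--Kesten theorem, for the stationary process the limit
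$$
\ltop=\lim_{t\to\infty}\frac1t\ln\|M(t)\|
$$
exists almost surely and in $L^1$, and is not random. Since $\xi(t)/t\to0$, the exponent is the same in the original coordinates. Our main result is the following.

\begin{thm}\label{thm1}
Fix all parameters other than $\Lambda$, subject to Assumption \ref{asp1}. There are $c>0$ and $\Lambda_0>1$ such that, if $\Lambda\ge\Lambda_0$ and the species of \eqref{main} coexist, then
$$\ltop\ge c\ln\Lambda .$$
\end{thm}

The theorem applies as well to any coexisting subcommunity that satisfies Assumption \ref{asp1}. For $k=l=1$, coexistence at large $\Lambda$ follows from \cite{HHNN23}. It holds more generally when each phytoplankton species has its own grazer. Thus arbitrarily many species can coexist chaotically on one nutrient.

\begin{prop}\label{prop1}
If Assumption \ref{asp1} holds, $k=l$ and $(b_{ij})$ is diagonal, then the species of \eqref{main} coexist for all large $\Lambda$.
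\end{prop}

\begin{rem}
For $k=l=1$ enrichment alone does not destabilize the system. Drop the indices and the noise, and let $(X_*,Y_*,Z_*)$ be the positive equilibrium. Its characteristic polynomial $s^3+c_1s^2+c_2s+c_3$ has $c_1=\alpha+aY_*$ and
$$
c_3=bY_*Z_*\big(b\alpha+a(d'-r')\big)>0,\qquad c_1c_2-c_3=c_1aY_*(aX_*-r)+r'abY_*Z_*>0 .
$$
So it is linearly stable whenever it exists. If $d'-r'=\alpha$ it is globally stable. Indeed, for suitable $e_1,e_2>0$, the function
$\frac12(X+Y+Z-X_*-Y_*-Z_*)^2+e_1(Y-Y_*\ln Y)+e_2(Z-Z_*\ln Z)$
has derivative $-\alpha(X+Z-X_*-Z_*)^2-(d-r)(Y-Y_*)^2$, and LaSalle's principle applies.
\end{rem}

We next allow any number of trophic levels and any feeding relations. Let $X=(X_1,\dots,X_n)$ now denote the densities in the Lotka--Volterra system, written in Stratonovich form,
\begin{equation}\label{LV}
dX_i=X_i\big[(\kappa B-S)(X-x^*)\big]_i\,dt+X_i\circ dE_i .
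\end{equation}
The matrix $B$ describes predation, with $B_{ij}>0$ when $i$ eats $j$, and $\kappa>0$ is its strength. The matrix $S$ describes self-limitation and competition.

\begin{asp}\label{asp2} The parameters of \eqref{LV} satisfy the following.
\begin{enumerate}
\item $B$ is antisymmetric, $S$ and $\Sigma$ are symmetric positive definite, and $x^*\in(0,\infty)^n$.
\item $\frac12\sum_i\Sigma_{ii}x_i<(x-x^*)^\top S(x-x^*)$ for all $x$ on the boundary of $[0,\infty)^n$.
\end{enumerate}
\end{asp}

\begin{rem}
Up to a choice of units, every coexisting system of the class studied in \cite{RO26} has the form \eqref{LV} with (1). Part (2) holds whenever the noise is weak enough. Without noise, $x^*$ attracts all positive solutions for every $\kappa$, because Volterra's function $\sum_i(x_i-x_i^*\ln x_i)$ decreases.
\end{rem}

\begin{thm}\label{thm2}
Under Assumption \ref{asp2} the species of \eqref{LV} coexist for every $\kappa$. If $B=0$, then $\ltop<0$. If $B\ne0$, then $\ltop\to\infty$ as $\kappa\to\infty$.
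\end{thm}

A graph supports an invertible antisymmetric matrix exactly when it has a perfect matching. For such webs we obtain a rate.

\begin{thm}\label{thm3}
Fix $x^*$ and a graph on $\{1,\dots,n\}$ that has a perfect matching. For Lebesgue almost every antisymmetric $B$ supported on its edges, and all $S,\Sigma$ satisfying Assumption \ref{asp2}, there is $c>0$ such that
$$\ltop\ge c\,\kappa^{2/3}\quad\text{for all large }\kappa .$$
If $n=2$ this holds for every $B\neq0$.
\end{thm}

Changing the time unit by the factor $\eps=1/\kappa$ turns \eqref{LV} into Volterra's conservative web, perturbed by self-limitation $\eps S$ and noise of covariance $\eps\Sigma$. In that unit Theorem \ref{thm3} bounds the exponent below by $c\eps^{1/3}$. This is the order proved for planar Hamiltonian systems in \cite{BG02} and predicted for integrable systems in \cite{LK14}. We do not assume integrability. The table collects the results.

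\begin{center}
\begin{tabular}{|m{5.2cm}|m{4.4cm}|m{4.4cm}|}
\hline
Community & Without noise & With noise\\ \hline
\eqref{main}, coexisting, large $\Lambda$\newline(Theorem \ref{thm1}) & stable equilibrium\newline if $k=l=1$ & $\ltop\ge c\ln\Lambda$\\ \hline
\eqref{LV}, no predation\newline(Theorem \ref{thm2}) & globally stable & $\ltop<0$\\ \hline
\eqref{LV}, some predation, large $\kappa$\newline(Theorems \ref{thm2}, \ref{thm3}) & globally stable & $\ltop\to\infty$; $\ltop\ge c\kappa^{2/3}$ for almost all invertible $B$\\ \hline
\end{tabular}
\end{center}

We do not prove matching upper bounds, and we do not treat the nonlinear functional responses allowed in \cite{HHNN23}.

\subsection{Sketch of the proofs, difficulties and new ideas}\label{s:sketch}

A tangent vector is stretched at some times and contracted at others, and the difficulty is to rule out cancellation. The entropy method of Furstenberg \cite{F63} and Baxendale \cite{Bax89} avoids it. In the form given in \cite{BBP22}, the method bounds $\ltop$ below by the Fisher information that the tangent direction carries about the position, minus the rate of volume contraction. In logarithmic coordinates that rate stays bounded in both of our models. Information is nonnegative, so it suffices to find enough of it in one part of the state space.

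For \eqref{main} we find it in blooms. When $\Lambda$ is large, the phytoplankton is exponentially rare most of the time and returns at a growth rate of order $\Lambda$. A perturbation of the densities then grows at the same rate. Feeding conserves mass, so the perturbation of the total mass is smaller by a factor $\Lambda^{-1/2}$. This relation determines one of the $\ln Y_i$ from the other coordinates and the tangent direction, up to an error $\Lambda^{-1/2}$. It holds for a fraction $\Lambda^{-1}\ln\Lambda$ of the time, which gives information of order $\ln\Lambda$.

For \eqref{LV} we argue by contradiction, as in \cite{BBP22}. Bounded exponents would make the conservative flow an isometry for a measurable Riemannian metric. In \cite{BBP22} this is excluded by a scaling symmetry, which food webs do not have. We show instead that the derivative of the flow would be bounded in $L^2$. A virial identity then forces phase volume to grow with the energy as it does for a harmonic oscillator, and this is false for every food web. For Theorem \ref{thm3} we find the information on the invariant tori near the equilibrium, and need no knowledge of the rest of the dynamics.

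\section{Auxiliary results on Fisher information}\label{s:info}

Consider a nonexplosive equation \eqref{gen} with an invariant probability measure $\mu$ satisfying \eqref{int}. Let $\sigma_*$ be the least eigenvalue of $\Sigma$, and put $\lsum=\int\dv F\,d\mu$. For $Q(0)\in SO(n)$, let $Q(t)$ be the Gram--Schmidt orthonormalization of the columns of $M(t)Q(0)$. We call $(\xi,Q)$ the \emph{frame process}.

For a probability measure $\Pi$ on $\R^n\times SO(n)$, let $\I(\Pi)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{FI}
\Big(\int\dv_\xi\phi\,d\Pi\Big)^2\le\I(\Pi)\int|\phi|^2\,d\Pi
\end{equation}
for all smooth, compactly supported, $\R^n$-valued $\phi$. Upper bounds on $\I$ pass to weak limits. If $\Pi$ has a smooth positive density $f$, then $\I(\Pi)\le\int|\nabla_\xi f|^2/f$. The definition and the next lemma apply in the same way to measures on $\R^n$.

\begin{lm}\label{lm:FI}
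Suppose $\I(\Pi)<\infty$, and let $\bar\Pi$ be the marginal of $\Pi$ on $SO(n)$.
\begin{enumerate}
\item $\Pi=h(\xi,Q)\,d\xi\,\bar\Pi(dQ)$, where $h(\cdot,Q)\in W^{1,1}(\R^n)$, $\nabla_\xi h=\mathsf s\,h$ and $\int|\mathsf s|^2d\Pi\le\I(\Pi)$.
\item Let $\mathcal R$ be the product of an interval of length at least one in the variable $\xi_i$ with a Borel set in the other variables. If $\mathcal E\subset\mathcal R$ meets every line in the direction $\xi_i$ in length at most $\delta$, then
$$\Pi(\mathcal E)\le\delta\Big(\Pi(\mathcal R)+\sqrt{\Pi(\mathcal R)\,\I(\Pi)}\Big).$$
\end{enumerate}
\end{lm}
\begin{proof}
The Riesz representation theorem gives $\mathsf s$ with the stated bound and $\int\dv_\xi\phi\,d\Pi=-\int\phi\cdot\mathsf s\,d\Pi$. For $\bar\Pi$-almost every $Q$, the conditional law $\Pi_Q$ of $\xi$ then has distributional gradient $\mathsf s\,\Pi_Q$. This is a finite measure, so $\Pi_Q$ has a density, and (1) follows. On an interval $J$ of length at least one, $\sup_Jh\le\int_J(h+|\partial_ih|)$. Hence $\Pi(\mathcal E)\le\delta\int_{\mathcal R}(1+|\mathsf s|)\,d\Pi$, which gives (2).
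\end{proof}

The following is a version, for frames, of the identity of \cite{BBP22}. We prove it because we need it without a bracket condition and under \eqref{int} alone.

\begin{prop}\label{prop:FI}
We have $\frac{\sigma_*}2\I(\mu)\le-\lsum$. Moreover, the frame process has a stationary law $\Pi$, with marginal $\mu$, such that
$$\frac{\sigma_*}2\,\I(\Pi)\le n(n-1)\ltop-n\lsum .$$
\end{prop}
\begin{proof}
Put $A=Q^\top DF(\xi)Q$. Then $Q^\top\dot Q$ is the antisymmetric matrix that agrees with $A$ below the diagonal. Differentiating $A_{ij}$ along the rotation in the plane $(i,j)$ shows that this vector field has divergence $\sum_{i>j}(A_{ii}-A_{jj})$ for Haar measure. The drift $\widetilde F$ of the frame process therefore satisfies
\begin{equation}\label{div}
-\dv\widetilde F=2\sum_{i<n}(A_{11}+\dots+A_{ii})-n\dv F .
\end{equation}
The integral of $A_{11}+\dots+A_{ii}$ over $[0,t]$ is the logarithm of the volume spanned by the first $i$ columns of $M(t)Q(0)$. It is at most $i\ln\|M(t)\|$. So under any stationary law, \eqref{div} has mean at most $n(n-1)\ltop-n\lsum$.

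Add $\eta\Delta_Q$, $\eta>0$, to the generator of the frame process and call the result $\op_\eta$. It is elliptic and $SO(n)$ is compact, so it has a stationary law $\Pi_\eta$ with marginal $\mu$ and a smooth positive density $f$. Let $\varphi$ be smooth, with $\varphi(0)=0$, $0\le\varphi''(s)\le1/s$ and $\varphi''$ compactly supported in $(0,\infty)$. From $\op_\eta^*f=0$ we get
$$
\op_\eta^*\varphi(f)=\varphi''(f)\Big(\tfrac12\nabla_\xi f^\top\Sigma\nabla_\xi f+\eta|\nabla_Qf|^2\Big)+\big(f\varphi'(f)-\varphi(f)\big)\dv\widetilde F .
$$
Integrate against a cutoff $\chi(\xi/R)$ and let $R\to\infty$. The left side tends to zero by \eqref{int}, since $|\varphi(f)|\le Cf$. Next let $\varphi''(s)\uparrow1/s$, so that $0\le f\varphi'(f)-\varphi(f)\uparrow f$. This gives
$$\frac{\sigma_*}2\I(\Pi_\eta)\le-\int\dv\widetilde F\,d\Pi_\eta .$$
The same computation without $Q$ proves the bound for $\mu$.

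Let $\Pi$ be a weak limit point of $\Pi_\eta$ as $\eta\to0$. It annihilates the generator of the frame process on $C_c^\infty$, so it is stationary \cite[Theorem 4.9.17]{EK86}. The last inequality passes to the limit, because $|\dv\widetilde F|\le C\|DF(\xi)\|$ and the marginal $\mu$ is fixed.
\end{proof}

\section{Proofs of Proposition \ref{prop1} and Theorem \ref{thm1}}\label{s:npz}

In this section $\Lambda$ is large, and $c,C$ are positive constants that do not depend on $\Lambda$. Put
$$
(x,y,z)=\frac{(X,Y,Z)}\Lambda,\qquad u_i=-\frac{\ln Y_i}\Lambda,\qquad g_i=a_ix-(bz)_i ,
$$
so that
\begin{equation}\label{lnY}
d\ln Y_i=\big(\Lambda g_i-d_i-\tfrac12\sigma_i^2\big)dt+\sigma_i\,dW_i .
\end{equation}
The scaled total mass $U=x+\sum y_i+\sum z_j$ satisfies
\begin{equation}\label{mass}
\begin{aligned}
dU={}&\Big[1-\alpha x-\sum_i(d_i-r_i)y_i-\sum_j(d_j'-r_j')z_j\Big]dt\\
&+\sigma x\,dW+\sum_i\sigma_iy_i\,dW_i+\sum_j\sigma_j'z_j\,dW_j'.
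\end{aligned}
\end{equation}
As in \cite{HHNN23}, It\^o's formula gives $\op(1+U)^q\le C-c(1+U)^q$ for some $q>1$. Hence $\sup_t\E\, U(t)^q<\infty$ from every initial point, and $\int U^q\,d\pi\le C$ for every invariant probability measure $\pi$. Under $\pi$ the drift in \eqref{mass} has mean zero; we call this the \emph{mass balance}. If $\pi$ is ergodic, the ergodic theorem shows that the logarithm of each density that is positive under $\pi$ has a drift of mean zero.

\begin{proof}[Proof of Proposition \ref{prop1}]
We use the invasion argument of \cite{HN18,B18}. Let $\ell_i$ be the sum of the drifts of $\ln Y_i$ and $\ln Z_i$, an affine function of the densities. Let $\pi$ be ergodic, and let $J$ be the set of $i$ for which $Z_i=0$ under $\pi$. If $i\notin J$, then $Y_i$ is present too, and
$$\pi(\ell_i)=0,\qquad\pi(Y_i)\le C,\qquad\pi(Z_i)\le C\pi(X).$$
If $i\in J$, then $\pi(\ell_i)\ge a_i\pi(X)+b_{ii}\pi(Y_i)-C$. The mass balance gives $\pi(X)+\sum_{i\in J}\pi(Y_i)\ge c\Lambda-C$. So $\sum_i\pi(\ell_i)>0$ whenever $J\ne\emptyset$.

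Start from a positive state, and let $\pi_0$ be a weak limit point of the time averages of the law of the process. It is invariant. By uniform integrability, $\sum_i\pi_0(\ell_i)$ is a limit point of $t^{-1}\E\sum_i\ln(Y_iZ_i)(t)$, so it is at most $0$. Hence $\pi_0$ has an ergodic component with $J=\emptyset$.
\end{proof}

From now on the species coexist, with stationary law $\mu$. We first estimate $\mu$ in Lemmas \ref{lm:mom}--\ref{lm:A}. Lemmas \ref{lm:control} and \ref{lm:bloom} then follow a tangent vector through a bloom.

\begin{lm}\label{lm:mom}
Condition \eqref{int} holds, and
$$\mu(Y_i)\le C,\qquad\mu(1/x)\le C,\qquad\mu(|z|)\ge c,\qquad-\lsum\le C,\qquad\I(\mu)\le C .$$
\end{lm}
\begin{proof}
The equation for $\ln Z_j$ gives $\sum_ib_{ij}\mu(Y_i)=d_j'+\frac12\sigma_j'^2$. So $\mu(Y_i)\le C$ by Assumption \ref{asp1}(3). By \eqref{lnY}, $\mu(g_1)=O(1/\Lambda)$, and the mass balance then gives $\mu(|z|)\ge c$.

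The drift of $\ln X$ is $\varrho-\alpha-\frac12\sigma^2-a\cdot Y$, where $\varrho=(1+r\cdot y+r'\cdot z)/x\ge0$. The ergodic theorem gives $\mu(\varrho)=\alpha+\frac12\sigma^2+\mu(a\cdot Y)\le C$. This proves \eqref{int} and the bound on $\mu(1/x)$. Finally $\dv F=-\varrho$, and Proposition \ref{prop:FI} bounds $\I(\mu)$.
\end{proof}

Let $\K_R=\{1/R\le x\le R,\ |z|\le R\}$.

\begin{lm}\label{lm:flux}
For each $R$ there is $C_R$ such that, for every $i$ and every interval $J$ of length $|J|\ge1$,
$$\mu\big(\K_R\cap\{|g_i|\ge1/R,\ \ln Y_i\in J\}\big)\le C_R|J|/\Lambda .$$
\end{lm}
\begin{proof}
Let $\chi(x,z)\ge0$ be smooth, equal to $1$ on $\K_R$ and supported in $\K_{2R}$. Let $h$ be smooth, with $0\le h'\le1$, $h'=1$ on $J$, $|h|\le3|J|$ and $|h''|\le C$. The function $\phi=\chi g_i\,h(\ln Y_i)$ is bounded, and
$$\big|\op\phi-\Lambda\chi g_i^2\,h'(\ln Y_i)\big|\le C_R|J|(1+|Y|).$$
Now use $\mu(\op\phi)=0$ and $\mu(|Y|)\le C$.
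\end{proof}

\begin{lm}\label{lm:A}
There is $R$ such that $\mathcal A=\K_R\cap\{1/R\le\min_iu_i\le R\}$ satisfies $\mu(\mathcal A)\ge c$.
\end{lm}
\begin{proof}
Since $\mu(|z|)\ge c$ and $\mu(U^q)\le C$, there is $c_0>0$ with $\mu(|z|\ge c_0)\ge c_0$. Choose $\delta>0$ with $\delta\sum_ib_{ij}\le d_j'/2$ for all $j$, and consider the stationary process. On the event that $\max_iY_i\le\delta$ throughout $[0,T]$,
$$z_j(T)\le z_j(0)\exp\big(-\tfrac12(d_j'+\sigma_j'^2)T+\sigma_j'W_j'(T)\big),$$
and the right side has mean at most $Ce^{-cT}$. So for a large fixed $T$, with probability at least $c_0/2$, some $Y_i$ exceeds $\delta$ at some time in $[0,T]$. For that $i$, \eqref{lnY} gives
$$u_i(T)\le\int_0^T(bz)_i\,dt+\frac C\Lambda\Big(1+\sup_{[0,T]}|W_i|\Big).$$
The right side has bounded mean. With the bounds on $\mu(U)$ and $\mu(1/x)$, we obtain $R_0$ such that $\mu(\K_{R_0}\cap\{\min_iu_i\le R_0\})\ge c_0/4$.

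It remains to make $\mu(\K_{R_0}\cap\{u_i<1/R\})$ small for each $i$. Let $R_1\ge R_0$. The part where $|g_i|\le1/R_1$ has measure at most $CR_0/R_1$, by Lemma \ref{lm:FI}(2) for $\mu$ in the direction $\ln X$. The part where $|g_i|\ge1/R_1$ and $|u_i|\le1/R$ has measure at most $2C_{R_1}/R$, by Lemma \ref{lm:flux}. The part where $u_i<-1/R$ has measure at most $Ce^{-\Lambda/R}$. Choose $R_1$ large, and then $R$.
\end{proof}

For a tangent vector $v(t)=M(t)v(0)$, with components $v_X,v_{Y_i},v_{Z_j}$, put
$$p=xv_X,\qquad w_i=-v_{Y_i}/\Lambda,\qquad\zeta_j=z_jv_{Z_j}.$$
The corresponding perturbation of $(x,y,z)$ is $\mathbf v=(p,(-Y_iw_i)_i,\zeta)$. Let $D$ be the sum of its components, that is, the perturbation of $U$. The coefficients of \eqref{mass} are affine and do not involve $\Lambda$, so
\begin{equation}\label{D}
dD=O(|\mathbf v|)\,dt+dN,\qquad d\langle N\rangle\le C|\mathbf v|^2dt,
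\end{equation}
where $N$ is a continuous local martingale. Let
$$G_0=e^{\sigma W-(\alpha+\sigma^2/2)t},\qquad G_j=e^{\sigma_j'W_j'-(d_j'+\sigma_j'^2/2)t}.$$
Factoring these out gives the ordinary differential equations
\begin{equation}\label{ode}
\begin{aligned}
G_0\tfrac d{dt}(x/G_0)&=1+r'\cdot z-\sum_i(a_ix-r_i/\Lambda)Y_i,\qquad
G_j\tfrac d{dt}(z_j/G_j)=z_j\sum_ib_{ij}Y_i,\\
G_0\tfrac d{dt}(p/G_0)&=r'\cdot\zeta-p\,a\cdot Y+\sum_i(\Lambda a_ix-r_i)Y_iw_i,\\
G_j\tfrac d{dt}(\zeta_j/G_j)&=\sum_ib_{ij}Y_i(\zeta_j-\Lambda z_jw_i),\qquad\dot w_i=(b\zeta)_i-a_ip .
\end{aligned}
\end{equation}
The \emph{free solution} $(\bar x,\bar z,\bar p,\bar\zeta,\bar w)$ solves \eqref{ode} with $Y$ replaced by $0$ and the same initial data. Put $\bar g_i=a_i\bar x-(b\bar z)_i$ and $\bar u_i(t)=u_i(0)-\int_0^t\bar g_i$. None of these equations involves $\Lambda$.

\begin{lm}\label{lm:control}
There are $c,C,T>0$ with the following property. For every initial state in $\mathcal A$, every unit vector $(p,\zeta)(0)$ and every $w(0)\in\R^k$, there are times $0<t_1<t_2\le T$ and an event $\Omega_0$ of probability at least $c$ on which:
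\begin{enumerate}
\item[(a)] $c\le G_0,G_j\le C$ and $|W_i|\le1$ on $[0,t_2]$, for all $i,j$;
\item[(b)] $\min_i\bar u_i\ge c$ on $[0,t_1]$, and $\min_i\bar u_i(t_2)\le-c$;
\item[(c)] $\int_s^t\bar g_i\ge c(t-s)$ for all $i$, $t\in[t_1,t_2]$ and $s\in[0,t]$;
\item[(d)] for each $i$, either $\bar u_i\ge c$ on $[t_1,t_2]$, or $|\bar w_i|\ge c$ on $[t_1,t_2]$.
\end{enumerate}
\end{lm}
\begin{proof}
Allow the values $u_i(0)=\infty$ and $w_i(0)=\pm\infty$, so that the data form a compact set. That (b)--(d) hold for some $c>0$ is an open condition on the data and on the path $(G_0,\dots,G_l)$. Every positive continuous path starting from $(1,\dots,1)$ lies in the support of the law of $(G_0,\dots,G_l)$, and the $W_i$ are independent of it. By compactness, it suffices to find one path giving (b)--(d) for each choice of data.

Put $\bar v=\bar p/\bar x$ and $\bar e=\bar\zeta-\bar v\bar z$. If $u_i(0)$ and $w_i(0)$ are finite, then
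\begin{equation}\label{steer}
\frac d{dt}(\bar w_i-\bar u_i\bar v)=(b\bar e)_i+\frac{\bar u_i}{\bar x}\,(\bar v-r'\cdot\bar e).
\end{equation}
Move $(G_0,\dots,G_l)$ linearly to a positive vector $(\gamma_0,\dots,\gamma_l)$ during $[0,h]$, and then hold it fixed. As $h\to0$, the right side of \eqref{steer} converges, uniformly on $[h,2h]$, to
$$
\sum_jb_{ij}\gamma_j\bar e_j(0)+\frac{u_i(0)}{\gamma_0x(0)}\Big(\bar v(0)-\sum_jr_j'\gamma_j\bar e_j(0)\Big).
$$
Since $(\bar v,\bar e)(0)\ne0$ and all $r_j'>0$, we can choose $\gamma_1,\dots,\gamma_l$ so that the bracket is nonzero. We then choose $\gamma_0$ so that the limit is nonzero for every such $i$. For small $h$ there is thus $t_0\in[h,2h]$ with $\bar w_i\ne\bar u_i\bar v$ at time $t_0$, for every $i$ with $u_i(0)<\infty$. Also $\int_0^{t_0}|\bar g_i|=O(h)$.

After $t_0$, raise $G_0$ linearly to a value $L$ in time $L^{-2}$, and hold it there. Use $\theta=\int_{t_0}^t\bar x$ as the time variable. Bounded values of $\theta$ correspond to $t-t_0=O(1/L)$. So as $L\to\infty$, locally uniformly in $\theta$,
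$$\bar u_i\to\bar u_i(t_0)-a_i\theta,\qquad\bar w_i\to\bar w_i(t_0)-a_i\bar v(t_0)\theta .$$
Let $\theta_*=\min_i\bar u_i(t_0)/a_i$. It is finite, and bounded below as $h\to0$. For each $i$ attaining the minimum, the limit of $\bar w_i$ at $\theta_*$ is $(\bar w_i-\bar u_i\bar v)(t_0)\ne0$. Let $t_1,t_2$ correspond to $\theta_*-\delta$ and $\theta_*+\delta$. Then (b) and (d) hold for small $\delta$ and large $L$.

Once $G_0=L$ we have $\bar g_i>0$, and its integral from then until $t_1$ tends to $a_i(\theta_*-\delta)$. The integral of $|\bar g_i|$ before then is $O(h+1/L)$. So the average of $\bar g_i$ over $[s,t]$ is positive for all $s,t$ as in (c), and it is bounded below by compactness.
\end{proof}

Let $J_\Lambda=[\frac12\ln\Lambda,\frac34\ln\Lambda]$. For a constant $K$ and phytoplankton indices $i,i'$, define
\begin{align*}
\mathcal R_i&=\K_K\cap\{g_i\ge1/K,\ \ln Y_i\in J_\Lambda\},\\
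\mathcal E_{ii'}&=\mathcal R_i\cap\big\{w_{i'}\ne0,\ |D|\le K\Lambda^{-1/2}\,Y_{i'}|w_{i'}|\big\},\qquad\mathcal E=\bigcup_{i,i'}\mathcal E_{ii'} .
\end{align*}
These conditions depend only on the state and on the direction of $v$.

\begin{lm}\label{lm:bloom}
There is $K$ such that, for every initial state in $\mathcal A$ and every tangent vector with $(p,\zeta)(0)\ne0$, the expected time spent in $\mathcal E$ during $[0,T]$ is at least $c\Lambda^{-1}\ln\Lambda$.
\end{lm}
\begin{proof}
Normalize $|(p,\zeta)(0)|=1$. Put
$$Y^*=\max_iY_i,\qquad P=\sum_i(1+|w_i(0)|)Y_i\ge Y^*,\qquad\tau=\inf\{t:Y^*(t)\ge\Lambda^{3/4}\}.$$
The pathwise estimates below hold on $\Omega_0$.

\emph{Step 1: the densities.} Let $t\le\tau\wedge t_2$, and suppose that $(x,z)$ is within $\Lambda^{-1/8}$ of $(\bar x,\bar z)$ on $[0,t]$. By \eqref{lnY} and (a), $\ln Y_i(t)-\ln Y_i(s)=\Lambda\int_s^tg_i+O(1)$. If $t\le t_1$, then (b) gives $Y^*(t)\le e^{-c\Lambda}$. If $t\ge t_1$, then (c) gives
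\begin{equation}\label{growth}
c\Lambda(t-s)-C\le\ln\frac{Y_i(t)}{Y_i(s)}\le C\Lambda(t-s)+C,\qquad0\le s\le t .
\end{equation}
In both cases $\int_0^tY^*\le C\Lambda^{-1/4}$. By \eqref{ode} and Gronwall's inequality, $(x,z,u)$ is then within $C\Lambda^{-1/4}$ of $(\bar x,\bar z,\bar u)$ on $[0,t]$. By continuity these estimates hold up to $\tau\wedge t_2$, and (b) yields $t_1<\tau<t_2$. The bounds \eqref{growth} also hold with $Y^*$ or $P$ in place of $Y_i$.

\emph{Step 2: the tangent vector.} Fix $t\in[t_1,\tau]$. Put $\Delta=\sup_{[0,t]}|w-\bar w|$ and $P'=P(t)+\Delta Y^*(t)$. Since $|\bar w-w(0)|\le C$, \eqref{growth} gives $\sum_iY_i(s)|w_i(s)|\le CP'e^{-c\Lambda(t-s)}$. Gronwall's inequality in \eqref{ode} then gives
$$\big|(p,\zeta)(s)-(\bar p,\bar\zeta)(s)\big|\le C\Lambda^{-1/4}+CP'e^{-c\Lambda(t-s)},\qquad s\le t.$$
Integrating, $\Delta\le C(\Lambda^{-1/4}+P'/\Lambda)$. As $Y^*(t)\le\min(P',\Lambda^{3/4})$, we get $\Delta Y^*(t)\le C\Lambda^{-1/4}P'$. Hence $P'\le2P(t)$, and
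\begin{equation}\label{upper}
|\mathbf v(s)|\le C\big(1+P(t)e^{-c\Lambda(t-s)}\big),\qquad s\le t .
\end{equation}
Suppose in addition that $Y^*(t)=Y_i(t)\ge1$. Then $\bar u_i(t)\le C\Lambda^{-1/4}$, so $|\bar w_i(t)|\ge c$ by (d). Therefore, at time $t$,
$$P\le CY^*+\sum_{i'}|\bar w_{i'}|Y_{i'}\le C\sum_{i'}|\bar w_{i'}|Y_{i'}\le C\sum_{i'}|w_{i'}|Y_{i'}+C\Lambda^{-1/4}P .$$
It follows that
\begin{equation}\label{lower}
\max_{i'}Y_{i'}(t)|w_{i'}(t)|\ge cP(t).
\end{equation}

\emph{Step 3: the total mass.} By \eqref{growth}, the set $\mathcal W=\{t\le\tau:Y^*(t)\ge\Lambda^{1/2}\}$ has length at least $c\Lambda^{-1}\ln\Lambda$. Let $\tau_0$ be the first time that $Y^*\ge\Lambda^{-A}$, and put $P_0=P(\tau_0)$. Then $t_1<\tau_0<\tau$. By \eqref{growth}, we can fix the constant $A$ so that
$$\Lambda^{1/2}\le P(t)/P_0\le\Lambda^C\qquad\text{for }t\in\mathcal W.$$
For such $t$ we also have $P(t)\ge\Lambda^{1/2}$. Applying \eqref{upper} at the times $\tau_0$ and $t$, we deduce from \eqref{D} that
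$$|D(t)|\le CP(t)\Lambda^{-1/2}+|N(t)-N(\tau_0)|,\qquad\langle N\rangle_t-\langle N\rangle_{\tau_0}\le C_1P(t)^2/\Lambda .$$

For integers $0\le m\le C\ln\Lambda$, let $\mathcal B_m$ be the event that at some time $t\ge\tau_0$,
$$|N(t)-N(\tau_0)|>K_0P_0e^m\Lambda^{-1/2}\quad\text{and}\quad\langle N\rangle_t-\langle N\rangle_{\tau_0}\le C_1P_0^2e^{2m+2}/\Lambda .$$
Doob's inequality, applied conditionally at the stopping time $\tau_0$, gives $\PP(\mathcal B_m)\le C/K_0^2$. On $\Omega_0\cap\mathcal B_m$, remove from $\mathcal W$ the times at which $e^m\le P/P_0<e^{m+1}$. By \eqref{growth} these times have total length at most $C/\Lambda$. The expected length removed is thus at most $CK_0^{-2}\Lambda^{-1}\ln\Lambda$. For a large fixed $K_0$, what remains of $\mathcal W$ on $\Omega_0$ has expected length at least $c\Lambda^{-1}\ln\Lambda$. At those times $|D|\le(C+K_0)P\Lambda^{-1/2}$. By \eqref{lower}, (a), (c) and Step 1, the process is then in $\mathcal E$ if $K$ is large enough.
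\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Pi$ be given by Proposition \ref{prop:FI}, and let $v$ be the first column of $Q$. We first check that $(p,\zeta)\ne0$ holds $\Pi$-almost surely. The derivative of a $C^1$ function vanishes almost everywhere on its zero set, and $\dot v_{Z_j}=\sum_ib_{ij}Y_iv_{Y_i}$ along the linearized equation. By stationarity, these sums therefore vanish almost surely on $\{v_X=0,\ v_Z=0\}$. For each fixed $v$ in this set, Assumption \ref{asp1}(3) shows that they vanish only on a Lebesgue null set of states. Lemma \ref{lm:FI}(1) gives the claim.

Stationarity and Lemmas \ref{lm:A} and \ref{lm:bloom} now give $i,i'$ with $\Pi(\mathcal E_{ii'})\ge c\Lambda^{-1}\ln\Lambda$. Lemma \ref{lm:flux} gives $\Pi(\mathcal R_i)\le C\Lambda^{-1}\ln\Lambda$.

Fix $Q$ and all densities except $Y_{i'}$. Then $D=D'-Y_{i'}w_{i'}$ with $D'$ fixed. On $\mathcal E_{ii'}$ we have $|D'/(Y_{i'}w_{i'})-1|\le K\Lambda^{-1/2}$, which confines $\ln Y_{i'}$ to an interval of length $3K\Lambda^{-1/2}$. Lemma \ref{lm:FI}(2) yields
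$$
c\,\frac{\ln\Lambda}\Lambda\le\frac C{\sqrt\Lambda}\left(\frac{\ln\Lambda}\Lambda+\sqrt{\frac{\ln\Lambda}\Lambda\,\I(\Pi)}\right).
$$
Hence $\I(\Pi)\ge c\ln\Lambda$. Since $-\lsum\le C$, Proposition \ref{prop:FI} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:web}

Write $x_i=e^{\xi_i}$ and $H(\xi)=\sum_i(x_i-x_i^*\xi_i)$. The sublevel sets of $H$ are compact, and \eqref{LV} becomes \eqref{gen} with $F=(\kappa B-S)\nabla H$. The function
$$\op H=-(x-x^*)^\top S(x-x^*)+\tfrac12\sum_i\Sigma_{ii}x_i$$
does not depend on $\kappa$. By Assumption \ref{asp2} it is at most $-c(1+|x|^2)$ for $\xi$ outside a compact set. For small $\theta>0$ it follows that $\op e^{\theta H}\le C-ce^{\theta H}$, uniformly in $\kappa$. So there is an invariant probability measure $\mu_\kappa$, with a smooth positive density $\rho_\kappa$, and $\sup_\kappa\mu_\kappa(e^{\theta H})<\infty$. In particular the $\mu_\kappa$ are tight, \eqref{int} holds, and $\lsum=-\sum_iS_{ii}\mu_\kappa(x_i)$ is bounded. Proposition \ref{prop:FI} gives stationary laws $\Pi_\kappa$ with
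\begin{equation}\label{FIk}
\I(\mu_\kappa)\le C,\qquad\I(\Pi_\kappa)\le C+C'\ltop .
\end{equation}

If $B=0$, a tangent vector satisfies $\frac d{dt}v^\top S^{-1}v=-2\sum_ix_iv_i^2$. Hence $\ltop\le-c\,\mu_\kappa(\min_ix_i)<0$. From now on $B\ne0$.

\begin{lm}\label{lm:rho}
Every sequence $\kappa\to\infty$ has a subsequence along which $\rho_\kappa\to\rho$ in $L^1$, where $\rho>0$ almost everywhere and $\ln\rho\in H^1_{\rm loc}$.
\end{lm}
\begin{proof}
By \eqref{FIk} the $\rho_\kappa$ are bounded in $W^{1,1}$. They are tight, so a subsequence converges in $L^1$ and almost everywhere. Let $\chi$ be a smooth compactly supported function of $H$. Testing $\op^*\rho_\kappa=0$ with $\chi^2/\rho_\kappa$ gives
$$\int\big(2\chi\nabla\chi-\chi^2\nabla\ln\rho_\kappa\big)\cdot\big(\tfrac12\Sigma\nabla\ln\rho_\kappa+S\nabla H-\kappa B\nabla H\big)\,d\xi=0 .$$
The terms with $\kappa$ vanish, because $\nabla\chi\cdot B\nabla H=0$ and $\chi^2B\nabla H$ is divergence free. So $\nabla\ln\rho_\kappa$ is bounded in $L^2_{\rm loc}$. By Egorov's theorem, $\ln\rho_\kappa$ is eventually uniformly bounded on a set of positive measure. Poincar\'e's inequality now bounds $\ln\rho_\kappa$ in $H^1_{\rm loc}$.
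\end{proof}

Let $\Phi_t$ be the flow of $\dot\xi=B\nabla H(\xi)$. It preserves $H$ and Lebesgue measure. Its derivative $M_t(\xi)$ solves $\dot M_t=A(\Phi_t\xi)M_t$, where $A(\xi)=B\diag(x)$. Fix a connected component $\mathcal C$, with at least two vertices, of the graph whose edges are the pairs with $B_{ij}\ne0$. Let $V=B\,\R^{\mathcal C}\subset\R^{\mathcal C}$ and $d=\dim V\ge2$. The formula
$$\omega(Ba,v)=a\cdot v,\qquad a\in\R^{\mathcal C},\ v\in V,$$
defines a symplectic form on $V$. We have $A(\xi)V\subset V$, and $\omega(A(\xi)v,v')=\sum_ix_iv_iv_i'$ is symmetric in $v,v'$. So $M_t$ preserves $V$ and $\omega$. We write $\mathbf P(V)$ for the projective space of $V$.

We need two facts from linear algebra. Call a probability measure $\nu$ on $\mathbf P(V)$ \emph{isotropic} for a Euclidean norm if $\int vv^\top|v|^{-2}d\nu=\mathrm{Id}/d$ in an orthonormal basis. The first fact is Tyler's theorem \cite{T87,DT05}: if $\nu$ gives no mass to any proper subspace, then it is isotropic for exactly one Euclidean norm of determinant one. The second is the next lemma, in which $\widehat\Gamma$ denotes the vector field on $\mathbf P(V)$ induced by a linear map $\Gamma$.

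\begin{lm}\label{lm:iso}
Suppose that $\nu$ is isotropic and $|\nu(\widehat\Gamma\phi)|\le L\|\phi\|_\infty$ for all $\phi\in C^1(\mathbf P(V))$. Then the corresponding operator norm satisfies $\|\Gamma\|\le C_d\big(L+\operatorname{spr}\Gamma\big)$, where $\operatorname{spr}$ is the spectral radius.
\end{lm}
\begin{proof}
Otherwise, normalizing $\Gamma$ and passing to a limit, we obtain an isotropic $\nu$ and a nilpotent $\Gamma\ne0$ such that $\nu$ is invariant under $e^{t\Gamma}$. Every orbit of $e^{t\Gamma}$ in $\mathbf P(V)$ converges to a point of $\mathbf P(\ker\Gamma)$. So $\nu$ is carried by $\ker\Gamma$, contradicting isotropy.
\end{proof}

\begin{prop}\label{prop:L2}
Suppose $\ltop$ is bounded above along a sequence $\kappa\to\infty$. Then, for a limit $\rho$ as in Lemma \ref{lm:rho} and every $R$,
\begin{equation}\label{L2}
\sup_{t\ge0}\int_{\{H\le R\}}\big\|M_t(\xi)|_V\big\|^2\rho(\xi)\,d\xi<\infty .
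\end{equation}
\end{prop}
\begin{proof}
Along a subsequence, $\Pi_\kappa$ converges weakly to a law $\Pi$ with marginal $\rho\,d\xi$ and $\I(\Pi)<\infty$. Dividing the stationarity equation by $\kappa$ shows that $\Pi$ is invariant under the frame flow of $\Phi_t$. To a frame $Q$ associate the line $V\cap\operatorname{span}(Qe_1,\dots,Qe_i)$, where $i$ is the least index for which this space is nonzero. Let $\nu_\xi$ be the conditional law of this line given $\xi$, and $\bar\nu$ its unconditional law. By Lemma \ref{lm:FI}, $\nu_\xi\ll\bar\nu$ for almost every $\xi$. Since $M_tV=V$, for each $t$ we have almost everywhere
\begin{equation}\label{inv}
\rho(\Phi_t\xi)=\rho(\xi),\qquad\nu_{\Phi_t\xi}=M_t(\xi)\nu_\xi .
\end{equation}

\emph{Step 1: an invariant metric.} Let $V'\subset V$ be a subspace of least dimension with $\bar\nu(\mathbf P(V'))>0$. At almost every time at which $M_tv\in V'$, its derivative is in $V'$ too. By invariance, for almost every $\xi$ we have $A(\xi)v\in V'$ for $\nu_\xi$-almost every $v\in\mathbf P(V')$. So, for a set of $\xi$ of positive measure, the subspace $\{v\in V':A(\xi)v\in V'\}$ has positive $\nu_\xi$-mass. By minimality it equals $V'$.

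As $A$ is linear in $x$, it follows that $V'$ is invariant under every map $v\mapsto v_iBe_i$. If $v\in V'$ and $v_i\ne0$, then $Be_i\in V'$, and this vector has a nonzero coordinate at every neighbor of $i$. Connectedness gives $V'=V$. Thus Tyler's theorem applies to almost every $\nu_\xi$ and gives a norm $|\cdot|_\xi$. By uniqueness, \eqref{inv} and $\det M_t|_V=1$, the map $M_t(\xi)$ is an isometry from $(V,|\cdot|_\xi)$ to $(V,|\cdot|_{\Phi_t\xi})$.

\emph{Step 2: a bound on the metric.} From here on, all matrices are restricted to $V$. Let $\partial$ be the derivative in $\xi$ in the direction $(1,\dots,1)$, and for $s>0$ put $\Gamma(\xi)=M_s(\xi)^{-1}\partial M_s(\xi)$. It lies in the symplectic Lie algebra of $\omega$. Since $\partial A=A$, we have $\Gamma=sA+O(s^2)$. So we can fix $s$ such that
\begin{equation}\label{pos}
\omega(\Gamma(\xi)v,v)\ge c|v|^2\qquad\text{on }\{H\le R\}.
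\end{equation}
Let $G(\xi)$ be the conditional mean of $|\mathsf s|$ given $\xi$, with $\mathsf s$ as in Lemma \ref{lm:FI}. Then $\int G^2\rho<\infty$. For a smooth function $\psi(\xi,v)$ put $[\psi](\xi)=\rho(\xi)\nu_\xi(\psi(\xi,\cdot))$. By Lemma \ref{lm:FI}(1), $[\psi]\in W^{1,1}_{\rm loc}$ and
$$\big|\nabla[\psi]-[\nabla_\xi\psi]\big|\le\rho\,G\sup_v|\psi(\cdot,v)|\quad\text{almost everywhere}.$$
Take $\psi(\xi,v)=\phi(M_s(\xi)v)$ with $\phi$ smooth on $\mathbf P(V)$. Then $\partial\psi=\widehat\Gamma\psi$, and $[\psi]=[\phi]\circ\Phi_s$ by \eqref{inv}. Differentiating the last identity gives, almost everywhere on $\{H\le R\}$,
$$\big|\nu_\xi(\widehat\Gamma\psi)\big|\le C\big(G(\xi)+G(\Phi_s\xi)\big)\|\phi\|_\infty .$$
Let $\phi$ range over a countable dense subset of $C^1(\mathbf P(V))$. Lemma \ref{lm:iso} then gives
\begin{equation}\label{Gam}
\|\Gamma(\xi)\|_\xi\le CG_1(\xi),\qquad G_1:=1+G+G\circ\Phi_s\in L^2(\rho).
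\end{equation}

\emph{Step 3: a trace.} Write $M=M_t(\xi)$, $\Gamma=\Gamma(\xi)$ and $\Gamma'=\Gamma(\Phi_t\xi)$. In a fixed symplectic basis, \eqref{pos} says that $\Gamma=\mathsf JP$ and $\Gamma'=\mathsf JP'$, where $\mathsf J$ is the standard symplectic matrix and $P,P'$ are symmetric and uniformly positive definite. Since $M^{-1}\mathsf J=\mathsf JM^\top$,
$$-\tr(M\Gamma M^{-1}\Gamma')=\tr(M\mathsf JP\mathsf J^\top M^\top P')\ge c\|M\|^2 .$$
On the other hand, the trace does not depend on the norm. By Step 1 its absolute value is at most $d\,\|\Gamma\|_\xi\|\Gamma'\|_{\Phi_t\xi}$. With \eqref{Gam} we get $\|M\|^2\le CG_1(\xi)G_1(\Phi_t\xi)$. The Cauchy--Schwarz inequality and the invariance of $\rho\,d\xi$ give \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It remains to show that \eqref{L2} cannot hold for all $R$. Let $H_{\mathcal C}$ be the part of the sum $H$ with $i\in\mathcal C$. Let $\pi$ be the orthogonal projection onto $V$, and put
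$$K(\xi)=2H_{\mathcal C}(\xi)-\pi\xi\cdot\nabla H_{\mathcal C}(\xi).$$
For $\xi_t=\Phi_t\xi$ and $v_t=M_tv$ with $v\in V$, the definition of $\omega$ gives the virial identity
$$\frac d{dt}\,\omega(\pi\xi_t,v_t)=\nabla H_{\mathcal C}\cdot v_t-\pi\xi_t\cdot D^2H_{\mathcal C}\,v_t=\nabla K(\xi_t)\cdot v_t .$$
By \eqref{L2}, the time average $K_t=\frac1t\int_0^tK\circ\Phi_s\,ds$ therefore satisfies
$$\int_{\{H\le R\}}|\partial_vK_t|^2\rho\,d\xi\le C_{R,v}\,t^{-2}.$$
The right side is summable over integers $t$. By Lemma \ref{lm:rho}, $\rho$ is locally bounded below on almost every line parallel to $v$. On almost every such line, $\partial_vK_t\to0$ in $L^2_{\rm loc}$ along the integers. Hence the almost everywhere limit of $K_t$, which exists by Birkhoff's theorem, has zero distributional derivative in every direction of $V$.

The flow acts separately on $\R^{\mathcal C}$. There it preserves each affine space $\xi_0+V$ and Lebesgue measure on it. Choose $\xi_0\in\R^{\mathcal C}$ such that $K_t$ converges almost everywhere on $\xi_0+V$ to a constant $k_0$. Let $\mathcal V(R)$ be the volume of $\{H_{\mathcal C}\le R\}$ in this space, and let $\mathcal U(R)=\int(R-H_{\mathcal C})^+$ over the same space, so that $\mathcal U'=\mathcal V$. Invariance and an integration by parts give
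$$k_0\mathcal V(R)=\int_{\{H_{\mathcal C}\le R\}}K=2\big(R\mathcal V(R)-\mathcal U(R)\big)-d\,\mathcal U(R).$$
Thus $(2R-k_0)\,\mathcal U'=(d+2)\,\mathcal U$, and
\begin{equation}\label{harm}
\mathcal V(R)\asymp R^{d/2}\qquad\text{as }R\to\infty .
\end{equation}

We now compute $\mathcal V$ directly. Let $\mathcal N=V\cap(-\infty,0]^{\mathcal C}$, and let $j$ be the dimension of its span. For large $R$, the set $\{H_{\mathcal C}\le R\}$ contains all points $\xi_0+v+v'$ such that $v\in\mathcal N$, $|v|\le cR$, $v'\in V\cap\mathcal N^\perp$ and $|v'|\le\frac12\ln R$. Conversely, if $v\in V$ and $H_{\mathcal C}(\xi_0+v)\le R$, then $-CR\le v_i\le C\ln R$ for all $i$. Hoffman's bound \cite{H52} states that $\operatorname{dist}(v,\mathcal N)\le C\max_iv_i^+$ on $V$, so this distance is at most $C\ln R$. Therefore $\mathcal V(R)\asymp R^j(\ln R)^{d-j}$. Since $d>0$, no value of $j$ is consistent with \eqref{harm}.
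\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s:rate}

Let $n=2m$. If $B$ is invertible, $\Phi_t$ is an analytic Hamiltonian flow with an elliptic equilibrium at the minimum of $H$. Call $B$ \emph{regular} if, in addition, the frequencies at this equilibrium have no resonance of order at most four, and the Hessian $\mathsf T$ of the Birkhoff normal form with respect to the actions is invertible.

\begin{lm}\label{lm:gen}
In the setting of Theorem \ref{thm3}, almost every $B$ is regular. If $n=2$, every $B\ne0$ is regular.
\end{lm}
\begin{proof}
Let $n=2$, and normalize $\min H=0$. The period at energy $R$ is proportional to $\mathcal V'(R)$, where $\mathcal V(R)$ is the area of $\{H\le R\}$. The integral of $e^{-H/T}$ is a product of Gamma integrals, and Stirling's formula gives
$$\int e^{-R/T}\mathcal V'(R)\,dR=\frac{2\pi T}{\sqrt{x_1^*x_2^*}}\Big(1+\frac T{12}\Big(\frac1{x_1^*}+\frac1{x_2^*}\Big)+O(T^2)\Big),\qquad T\to0 .$$
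So $\mathcal V''(0)\ne0$, which means $\mathsf T\ne0$.

In general, consider complex antisymmetric matrices supported on the graph. Those that are invertible and have no resonance of order at most four form the complement of an algebraic set, which is connected. On it $\det\mathsf T$ is a single-valued holomorphic function, because it is unchanged when the actions are permuted or change sign. A real $B$ supported on a perfect matching describes uncoupled pairs. Its frequencies can be made nonresonant, and $\mathsf T$ is then diagonal and invertible by the case $n=2$. Hence $\det\mathsf T$ is not identically zero, and its real zeros form a null set.
\end{proof}

We use the KAM theorem in the form given by P\"oschel \cite{P82}. For regular $B$ there are $C^\infty$ coordinates $(\vartheta,I)\in\T^m\times\mathcal O$ on an open subset of $\R^n$, with $\mathcal O\subset\R^m$ open, and a compact set $\mathcal D\subset\mathcal O$ of positive measure, consisting of rationally independent vectors, such that the field $B\nabla H$ reads
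\begin{equation}\label{kam}
\dot\vartheta=I,\qquad\dot I=0\qquad\text{on }\T^m\times\mathcal D .
\end{equation}
Replace $\mathcal D$ by a compact subset of positive measure consisting of density points. A smooth function that vanishes on a set vanishes to infinite order at its density points. So, within distance $r$ of $\T^m\times\mathcal D$, the errors in \eqref{kam} and their first derivatives are $O(r^3)$. Also $\partial_\vartheta H=O(r)$ there, since $H$ is constant on each torus in \eqref{kam}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $B$ be regular and put $r=\kappa^{-1/3}$. This is the scale introduced for nilpotent systems by Pinsky and Wihstutz \cite{PW88}. Let $v$ be the first column of $Q$, and put $\Theta=D\vartheta\,v$ and $J=DI\,v$. Choose a smooth $\chi(I)\in[0,1]$ that equals $1$ on $\mathcal D$, vanishes at distance $r$ or more from $\mathcal D$, and satisfies $|\nabla\chi|\le C/r$. Define
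$$\phi=\chi(I)\,\frac{r\,J\cdot\Theta}{N^2},\qquad N^2=|J|^2+r^2|\Theta|^2 .$$
Since $N\ge cr$, we have $\|\phi\|_{C^1}\le C/r$. Along the shear $\dot\Theta=J$, $\dot J=0$, the fraction in $\phi$ has derivative
$$r\Big(\frac{|J|^2}{N^2}-\frac{2r^2(J\cdot\Theta)^2}{N^4}\Big)\ge r\Big(1-\frac{3r^2|\Theta|^2}{N^2}\Big)\ge\frac r2-3r\1_{\{|J|\le Cr\}} .$$
Let $\op_0$ be the generator of the frame flow of $\Phi_t$, and let $\mathcal E=\{\chi>0,\ |J|\le Cr\}$. As $\phi$ is homogeneous of degree zero in $v$, it follows that
$$\op_0\phi\ge\tfrac r2\chi-3r\1_{\mathcal E}-Cr^2 .$$
On the other hand, $\Pi_\kappa$ is stationary. Bounding the second-order part of the generator by \eqref{FI} gives
$$\kappa\int\op_0\phi\,d\Pi_\kappa\le\frac Cr\Big(1+\sqrt{\I(\Pi_\kappa)}\Big).$$

On $\mathcal E$, which is bounded in $\xi$, we have
$$\Big|\sum_i(x_i-x_i^*)v_i\Big|=|\partial_\vartheta H\cdot\Theta+\partial_IH\cdot J|\le Cr .$$
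Some coordinate satisfies $|v_i|\ge n^{-1/2}$. With the other variables fixed, this inequality confines $\xi_i$ to a set of length $Cr$. Lemma \ref{lm:FI}(2) therefore gives $\Pi_\kappa(\mathcal E)\le Cr\big(1+\sqrt{\I(\Pi_\kappa)}\big)$. Combining these estimates,
$$\mu_\kappa(I\in\mathcal D)\le C\Big(r+\frac1{\kappa r^2}\Big)\Big(1+\sqrt{\I(\Pi_\kappa)}\Big)=2C\kappa^{-1/3}\Big(1+\sqrt{\I(\Pi_\kappa)}\Big).$$
By Lemma \ref{lm:rho} the left side is bounded below as $\kappa\to\infty$. Hence $\I(\Pi_\kappa)\ge c\kappa^{2/3}$, and \eqref{FIk} completes the proof.
\end{proof}

\end{document}
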